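\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title[Splitting of analytic conformal products]{A direct proof of the splitting theorem for analytic conformal products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Jiang's theorem that a real-analytic conformal product structure on a compact simply connected manifold comes from a global product. The theorems of Tarquini, Ponge--Reckziegel and Beauville used in the original proof are replaced by a Sturm comparison along geodesics, a covering argument and a Riemann--Roch count.
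\end{abstract}

\maketitle
\pagestyle{plain}

\section{Introduction}

By de Rham's theorem, a parallel orthogonal splitting of the tangent bundle of a complete simply connected Riemannian manifold comes from a product. One may ask the same of an orthogonal splitting $TM=T_1\oplus T_2$ which is parallel only for a Weyl connection. These are the \emph{conformal product structures} of Belgun and Moroianu \cite{BM}. Their global theory was developed by Kourganoff \cite{Kou} for closed Weyl connections, and by Moroianu and Pilca \cite{MP} on compact K\"ahler manifolds.

Jiang found a smooth conformal product structure on $S^3$ \cite{JiangS3}, so the answer is negative in general. He then proved in \cite{Jiang} that it is positive in the analytic category: \emph{every real-analytic conformal product structure on a compact simply connected manifold comes from a global product.} His proof has three cases. If one of the ranks is at least three, it rests on Tarquini's foliated Ferrand--Obata theorem \cite{Tar}, followed by the Ponge--Reckziegel theorem \cite{PR} or by Ehresmann's fibration theorem. If both ranks are two, it rests on Beauville's theorem on complex surfaces with split tangent bundle \cite{Bea}, which is proved through the classification of surfaces and the Aubin--Yau theorem. Dimension three is ruled out by Haefliger's theorem \cite{Hae}. (A version of Tarquini's theorem without analyticity is stated by Zhukova \cite{Zhu}. For extensions of Beauville's theorem, see \cite{BPT} and the preprint \cite{OAI}.)

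We give a proof which, in dimension at least four, uses none of these results and quotes only textbook facts. A single criterion covers all ranks: $M$ splits if short paths tangent to $T_2$ stay small when they are slid along $T_1$. When $\rk T_2\geq3$, the main point is the inequality $\ddot w\geq-w$, satisfied along geodesics by $w=|d\phi|^{-1/2}$ for a contracting conformal map $\phi$. It spreads a strong contraction from one point to a half-ball of fixed size, on which the conformal curvature must then be small. When both ranks are two, the Riemann--Roch formula produces an invariant transverse metric. This metric may have zeros, but they are too thin to affect the criterion. In dimension three, where no structure exists, we keep Jiang's appeal to Haefliger's classical theorem.

Several ideas are borrowed. The division into cases, the use of a developing map, and the passage to a complex surface are as in \cite{Jiang}. The covering argument with rectangles follows Blumenthal and Hebda \cite{BH}. That contraction of an open set forces conformal flatness is the usual mechanism behind Ferrand--Obata theorems \cite{Tar,FT}, and Frances \cite{Fra} finds such a set by following a family of conformal geodesics. Sturm comparison for a power of the conformal factor comes from Nehari's univalence criterion, in the form given by Osgood and Stowe \cite{OS}. Continuation of an analytic local equivalence by an ordinary differential equation is a classical device. Finally, singular transverse metrics arising from positivity of the conormal bundle are a known tool for holomorphic foliations \cite{Bru,BPT,Tou}, and the Stokes argument for their invariance is a two-dimensional form of Demailly's \cite{Dem}.

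Section~2 states the theorem and the facts we quote. Section~3 proves the splitting criterion. Section~4 verifies it when one rank is at least three, and Section~5 deals with the other ranks.

\section{Preliminaries}

Throughout, $(M,g)$ is a compact, connected, simply connected Riemannian manifold. Lengths and diameters in $M$ are measured with $g$.

\begin{definition}
A \emph{conformal product structure} on $M$ is a torsion-free connection $D$ with $Dg=-2\theta\otimes g$ for some $1$-form $\theta$, together with an orthogonal splitting $TM=T_1\oplus T_2$ into nonzero $D$-parallel subbundles. It is \emph{real-analytic} if $M$, $D$, $T_1$, $T_2$ are real-analytic and $g$ is locally conformal to real-analytic metrics. The splitting is a \emph{global product splitting} if some diffeomorphism $M_1\times M_2\to M$ carries $TM_i$ to $T_i$ for $i=1,2$.
\end{definition}

The result to be proved is the following.

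\begin{theorem}[Jiang \cite{Jiang}]\label{thm:main}
If $\dim M\geq3$, the splitting of every real-analytic conformal product structure on $M$ is a global product splitting. If $\dim M=3$, there is in fact no such structure.
\end{theorem}

\begin{remark}
There is none in dimension two either, because $S^2$ has no line field.
\end{remark}

A subbundle which is parallel for a torsion-free connection is involutive, so $T_i$ is tangent to a foliation $\F_i$. Hence $M$ is covered by \emph{boxes}: charts $U\cong U^1\times U^2$ onto products of balls, in which $T_i=TU^i$. If the structure is analytic, the boxes can be chosen analytic. A change of box is locally of the form $(x,y)\mapsto(\gamma_1(x),\gamma_2(y))$.

\begin{lemma}\label{lem:conformal}
In a box, the conformal class of $g$ on $\{x\}\times U^2$ is independent of $x$, and likewise with the factors exchanged. Thus $U^1$ and $U^2$ carry conformal structures, and the transition maps $\gamma_1,\gamma_2$ are conformal.
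\end{lemma}

\begin{proof}
For coordinate fields $X$ in $T_1$ and $Y,Z$ in $T_2$, we have $D_XY=D_YX\in T_1\cap T_2=0$, and similarly $D_XZ=0$. Therefore $X\big(g(Y,Z)\big)=-2\theta(X)\,g(Y,Z)$.
\end{proof}

We shall use isothermal coordinates and the following standard facts; see \cite[Chapter~I]{BHPV} for (b), and \cite[Chapters~III--IV]{Hor} for (c) and (d). By convention, a subharmonic or plurisubharmonic function on a domain is not identically $-\infty$.

\begin{enumerate}[label=(\alph*), leftmargin=2em]
\item (Weyl--Schouten, Liouville) On a Riemannian manifold $(N,h)$ of dimension $q\geq3$, let $\sigma$ be the squared norm of the Weyl tensor if $q\geq4$, and of the Cotton tensor if $q=3$. Put $m=8$ or $m=12$ respectively. If $\phi$ is a local diffeomorphism with $\phi^*h=w^{-4}h$, then
\begin{equation}\label{eq:sigma}
\sigma=w^{-m}\,\sigma\circ\phi .
\end{equation}
If $\sigma\equiv0$, then $N$ is locally conformal to $S^q$. Every conformal germ of $S^q$ extends to a unique M\"obius transformation.

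\item (Riemann--Roch and Serre duality) For a holomorphic line bundle $L$ on a compact complex surface $X$, with canonical bundle $K_X$ and Chern classes $c_1,c_2$,
\[
h^0(L)+h^0(K_XL^{-1})\geq\tfrac12\,c_1(L)\big(c_1(L)+c_1\big)+\tfrac1{12}(c_1^2+c_2).
\]

\item (Hartogs) Let $u_k$ be plurisubharmonic functions on a domain, locally uniformly bounded above. Then either the upper semicontinuous regularization $(\limsup u_k)^*$ is plurisubharmonic, or $u_k\to-\infty$ locally uniformly.

\item (Riesz) On a relatively compact disc in its domain, a subharmonic function of one complex variable is the sum of a harmonic function and $\int\log|z-\zeta|\,d\mu(\zeta)$, for a finite positive measure $\mu$ with compact support.
\end{enumerate}

The last result we quote is needed only in dimension three.

\begin{theorem}[Haefliger \cite{Hae}]\label{thm:Haefliger}
A compact simply connected real-analytic manifold carries no real-analytic foliation of codimension one.
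\end{theorem}

\section{The equicontinuous case}

This section applies to any two complementary smooth foliations of $M$.

A piecewise smooth path is \emph{vertical} if it is tangent to $T_1$, and \emph{horizontal} if it is tangent to $T_2$. A \emph{rectangle} is a continuous map $R:[0,1]^2\to M$ such that all paths $R(\cdot,t)$ are vertical and all paths $R(s,\cdot)$ are horizontal. We say that $R$ is \emph{spanned} by $\alpha=R(\cdot,0)$ and $\beta=R(0,\cdot)$.

Inside a box, the rectangles are exactly the maps $(s,t)\mapsto(x(s),y(t))$. A fine grid cuts any rectangle into cells, each of which maps into a box. Going from cell to cell, we see that $R$ is determined by $(\alpha,\beta)$. It depends continuously on $(\alpha,\beta)$ in the uniform topology, since the same grid and boxes serve for nearby pairs. We also see that, near each $t$, the second coordinates of $R(0,\cdot)$ and $R(1,\cdot)$ are related by a composition of transition maps $\gamma_2$, called a \emph{holonomy map} of $\F_1$.

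\begin{definition}
We call $\F_1$ \emph{equicontinuous} if for every $\delta>0$ there is $\varepsilon>0$ such that, for all rectangles $R$,
\[
\operatorname{length}R(0,\cdot)<\varepsilon\quad\Longrightarrow\quad\operatorname{diam}R(1,\cdot)<\delta .
\]
\end{definition}

\begin{proposition}\label{prop:split}
If $\F_1$ is equicontinuous, then $TM=T_1\oplus T_2$ is a global product splitting.
\end{proposition}

\begin{proof}
We first show that any vertical path $\alpha$ and horizontal path $\beta$ with the same origin span a rectangle. Choose $\delta$ so that every set of diameter less than $2\delta$ lies in a box, and take the corresponding $\varepsilon$. By cutting $\beta$ into arcs and treating them in turn, we may assume that its length is less than $\varepsilon$. Cut $\alpha$ into arcs of diameter less than $\delta$. If the rectangle has been built over the first few arcs, its last horizontal side has diameter less than $\delta$. This side and the next arc lie in a common box, so the construction continues.

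Let $M_1,M_2$ be the universal covers of the two leaves through a point $o$, viewed as spaces of homotopy classes of paths from $o$. Define
\[
\Phi:M_1\times M_2\to M,\qquad\Phi([\alpha],[\beta])=R(1,1),
\]
where $R$ is spanned by $\alpha$ and $\beta$. The point $R(1,1)$ lies on the vertical leaf through $\beta(1)$ and on the horizontal leaf through $\alpha(1)$. These leaves meet in a countable set. By continuity, $R(1,1)$ does not move under homotopies with fixed endpoints, so $\Phi$ is well defined. Prolonging $\alpha$ and $\beta$ by short arcs adds a row and a column to the grid, which shows that $\Phi$ is locally the product of a holonomy map of $\F_2$ and one of $\F_1$. Hence $\Phi$ is a local diffeomorphism carrying $TM_i$ to $T_i$.

Every vertical path $\eta$ starting at $\Phi([\alpha],[\beta])$ lifts. Indeed, $\eta$ and the reverse of $R(1,\cdot)$ span a rectangle. Its other vertical side $\eta'$ starts at $\alpha(1)$, and $s\mapsto([\alpha\cdot\eta'|_{[0,s]}],[\beta])$ is a lift of $\eta$. Thus $\Phi$ maps each slice $M_1\times\{b\}$ onto a leaf as a covering, and the same holds for the slices $\{a\}\times M_2$.

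Now let $\Phi(a,b)=(x_0,y_0)$ lie in a box $U$. Lifting the two plaques through this point gives maps $\tau_i:U^i\to M_i$ with $\tau_1(x_0)=a$, $\tau_2(y_0)=b$ and
\[
\Phi(\tau_1(x),b)=(x,y_0),\qquad\Phi(a,\tau_2(y))=(x_0,y).
\]
As $\Phi$ sends products of paths to rectangles, uniqueness of rectangles gives $\Phi(\tau_1(x),\tau_2(y))=(x,y)$. So every point of $\Phi^{-1}(U)$ lies on a section of $\Phi$ over $U$. Hence $\Phi$ is a covering, and it is a diffeomorphism because $M$ is simply connected.
\end{proof}

\section{The case of rank at least three}

The main step is a uniform bound for conformal germs. Nothing is assumed about the size of their domains.

\begin{lemma}\label{lem:bound}
Let $(N,h)$ be a real-analytic Riemannian manifold of dimension $q\geq3$, not necessarily connected, such that $\sigma$ vanishes identically on no nonempty open set. For every compact set $K\subset N$ there is a constant $C$ such that $|d\phi_x|\leq C$ whenever $\phi$ is a germ at $x$ of a conformal diffeomorphism and $x,\phi(x)\in K$.
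\end{lemma}

\begin{proof}
Write $\phi^*h=w^{-4}h$ with $w>0$. The hypothesis is symmetric in $\phi$ and $\phi^{-1}$, so it suffices to bound $w_0:=w(x)$ from above. We may suppose that $w_0>2$.

Let $P=\frac1{q-2}\big(\mathrm{Ric}-\frac{\mathrm{Scal}}{2(q-1)}h\big)$ be the Schouten tensor, which we also regard as an endomorphism. Multiplying $h$ by a large constant does not change $w$. We may therefore assume that all paths of length at most $1$ starting in $K$ stay in a fixed compact set $K'$, on which $P$ has operator norm at most $1$.

\smallskip
\emph{Step 1: a differential equation.} The Levi-Civita connection and the Schouten tensor of $\phi^*h=e^{2u}h$, where $u=-2\log w$, are given by the usual formulas
\begin{align*}
\widehat\nabla_XY&=\nabla_XY+du(X)Y+du(Y)X-\langle X,Y\rangle\nabla u,\\
\phi^*P&=P-\nabla du+du\otimes du-\tfrac12|du|^2h .
\end{align*}
Let $c:[0,1]\to N$ be a unit speed geodesic with $c(0)=x$ and $dw(\dot c(0))\geq0$, and put $v=\dot c$. For small $t$, consider along $c$ the point $y=\phi(c)$, the linear isometry $A=w^2d\phi$, and the vector $\xi=\nabla w$. The two formulas give
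\begin{equation}\label{eq:ode}
\begin{aligned}
\dot y&=w^{-2}Av,\qquad\qquad\dot w=\langle\xi,v\rangle,\\
\nabla_tA&=\frac2w\,A\circ\big(\langle v,\cdot\rangle\,\xi-\langle\xi,\cdot\rangle\,v\big),\\
\nabla_t\xi&=\frac1w\big(|\xi|^2v-\langle\xi,v\rangle\xi\big)+\frac w2\big(w^{-4}A^{-1}P_yAv-P_cv\big).
\end{aligned}
\end{equation}
The germ $\phi$ no longer appears. We regard \eqref{eq:ode} as an analytic ordinary differential equation for a point $y\in N$, a number $w>1$, an isometry $A:T_cN\to T_yN$ and a vector $\xi\in T_cN$. (The endomorphism in the second line is skew, so $A$ remains an isometry.) Consider the maximal solution in $[0,1]$ with the initial values given by $\phi$.

\smallskip
\emph{Step 2: the solution exists on $[0,1]$, and $w\geq w_0/2$.} Since $|\dot y|<1$, the point $y$ stays in $K'$. In the last line of \eqref{eq:ode}, the second term therefore has norm at most $w$. The first term is orthogonal to $\xi$, and its scalar product with $v$ is nonnegative by Cauchy--Schwarz. Hence
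\[
\ddot w\geq-w,\qquad\frac d{dt}\big(w^2+|\xi|^2\big)\leq4w|\xi|\leq2\big(w^2+|\xi|^2\big).
\]
By the first inequality, $\dot w\cos t+w\sin t$ is nondecreasing, and it is nonnegative at $t=0$. So $w/\cos t$ is nondecreasing, and
\[
w(t)\geq w_0\cos t\geq w_0/2>1 .
\]
The second inequality bounds $w$ and $|\xi|$ from above. The solution thus stays in a compact part of the domain of the equation, and exists on all of $[0,1]$.

\smallskip
\emph{Step 3: conclusion.} By \eqref{eq:sigma}, we have $\sigma(c(t))=w(t)^{-m}\sigma(y(t))$ for small $t$. Both sides are analytic in $t$, so this holds on $[0,1]$. Choose a unit vector $\nu\in T_xN$ of which $\nabla w(x)$ is a nonnegative multiple. Letting $c$ vary, we obtain
\[
S(\nu):=\max\big\{\sigma(\exp_xX):|X|\leq1,\ \langle X,\nu\rangle\geq0\big\}\leq(2/w_0)^m\max_{K'}\sigma .
\]
The function $S$ is continuous on the compact set of unit vectors based in $K$. It is positive, because the image of a half-ball under $\exp_x$ has interior points. It therefore has a positive minimum, and this bounds $w_0$.
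\end{proof}

\begin{proposition}\label{prop:high}
If the conformal product structure is real-analytic and $q=\rk T_2\geq3$, then $\F_1$ is equicontinuous.
\end{proposition}

\begin{proof}
It suffices to find $C$ such that all rectangles satisfy
\begin{equation}\label{eq:length}
\operatorname{length}R(1,\cdot)\leq C\operatorname{length}R(0,\cdot).
\end{equation}
Cover $M$ by finitely many compact sets $K_j$, each contained in an analytic box $U_j$ on which $g$ is conformal to an analytic metric. Restricting this metric to a horizontal plaque gives an analytic metric on $U_j^2$. Let $(N,h)$ be the disjoint union of the $U_j^2$, and let $\pi_j:U_j\to N$ be the projections. By Lemma~\ref{lem:conformal}, the holonomy maps of $\F_1$ are conformal for $h$.

Suppose that $\sigma$ vanishes identically on no nonempty open set. Lemma~\ref{lem:bound} bounds the derivatives of all holonomy maps between points of $K=\bigcup_j\pi_j(K_j)$. Since $g$ and $\pi_j^*h$ are uniformly comparable on $T_2|_{K_j}$, this gives \eqref{eq:length}.

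Otherwise $\sigma$ vanishes on some $U_j^2$, by analyticity. By \eqref{eq:sigma} and analyticity again, it vanishes on $U_k^2$ whenever $U_k$ meets $U_j$. As $M$ is connected, $\sigma\equiv0$. Consider the germs of the maps $\psi\circ\pi_j$, where $\psi$ is a local conformal diffeomorphism from $N$ to $S^q$. By (a), such germs exist at every point, and two of them at the same point differ by a unique M\"obius transformation. They therefore form a covering space of $M$, which has a section since $M$ is simply connected. This section is a smooth map $f:M\to S^q$ with $\ker df=T_1$. The two horizontal sides of a rectangle have the same composition with $f$, and by compactness $|df(Y)|$ is uniformly comparable to $|Y|$ for $Y\in T_2$. This gives \eqref{eq:length} again.
\end{proof}

\section{The low-dimensional cases}

\begin{proposition}\label{prop:four}
If $\rk T_1=\rk T_2=2$, then $\F_1$ is equicontinuous, possibly after exchanging $T_1$ and $T_2$.
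\end{proposition}

The proof does not use analyticity. As $M$ is simply connected, we can orient $T_1$ and $T_2$. By Lemma~\ref{lem:conformal}, oriented isothermal coordinates on the factors give boxes with complex coordinates $(z_1,z_2)$ and holomorphic transition maps $z_j'=\gamma_j(z_j)$. From now on we use only such boxes. They make $M$ a complex surface with holomorphic tangent bundle $L_1\oplus L_2$, where $L_j$ is spanned by $\partial/\partial z_j$. In particular $K_M=L_1^{-1}L_2^{-1}$.

\begin{definition}
A \emph{transverse weight} assigns to each box a function $\varphi(z_2)$, locally the sum of a subharmonic function and a continuous one, in such a way that the length elements $e^{\varphi}|dz_2|$ agree on overlaps.
\end{definition}

\begin{lemma}\label{lem:weight}
Possibly after exchanging $T_1$ and $T_2$, a transverse weight exists.
\end{lemma}

\begin{proof}
Put $\ell_j=c_1(L_j)$. The flat connections defined by the frames $\partial/\partial z_j$ of the various boxes differ by multiples of $dz_j$. Gluing them with a partition of unity gives a connection on $L_j$ with local forms $b\,dz_j$. Its curvature $db\wedge dz_j$ has square zero, so $\ell_j^2=0$. (This is Bott's vanishing argument; compare \cite[\S4]{Bea}.) On the other hand, $\ell_1\ell_2=c_2$ is the Euler characteristic $\chi=2+b_2(M)\geq2$. Thus $c_1^2=2\chi$, and (b) gives
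\begin{equation}\label{eq:RR}
h^0(L_j^k)+h^0(K_ML_j^{-k})\geq\frac{(2k+1)\chi}{4}>1\qquad(j=1,2,\ k\geq1).
\end{equation}
Call a line bundle \emph{effective} if it has a nonzero holomorphic section.

\smallskip
\emph{Case 1: for some $k\geq1$, both $L_1^k$ and $L_2^k$ are effective.} If $(r,s)\neq(0,0)$, the bundle $L=L_1^rL_2^s$ is nontrivial, since $c_1(L)\ell_2=r\chi$ and $c_1(L)\ell_1=s\chi$. Hence $L$ and $L^{-1}$ are not both effective. Now $(K_ML_j^{-1})^{-k}=L_1^kL_2^kL_j^k$ is effective, so $K_ML_j^{-1}$ is not, and \eqref{eq:RR} gives $h^0(L_j)\geq2$ for $j=1,2$. Also, $L_1^{-1}L_2$ and $L_1L_2^{-1}$ are not both effective. After an exchange of indices, we may assume that the first is not.

If $a\,\partial/\partial z_2$ is a holomorphic section of $L_2$, then $(\partial a/\partial z_1)\,dz_1\otimes\partial/\partial z_2$ is a global holomorphic section of $L_1^{-1}L_2$, hence zero. So the quotient $f$ of two independent sections of $L_2$ is, in each box, a nonconstant meromorphic function of $z_2$ alone. Pull back the spherical metric:
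\[
e^{\varphi}=\frac{|f'|}{1+|f|^2}.
\]
Where $f$ is finite, $\varphi$ is the sum of the subharmonic function $\log|f'|$ and a continuous function. Near a pole we replace $f$ by $1/f$, which does not change $\varphi$. Thus $\varphi$ is a transverse weight.

\smallskip
\emph{Case 2: there is no such $k$.} By \eqref{eq:RR}, after an exchange of indices, $K_ML_2^{-k}$ has a nonzero section
\[
s_k=a_k\,(dz_1\wedge dz_2)\otimes dz_2^{\,k}
\]
for infinitely many $k$. Fix Hermitian metrics on $L_1$ and $L_2$, and normalize so that $\max_M|s_k|=1$. In each box, the plurisubharmonic functions $u_k=\frac1k\log|a_k|$ differ from $\frac1k\log|s_k|$ by a locally uniformly bounded amount. Set $\varphi=(\limsup u_k)^*$. Under a change of box we have $a_k=\widetilde a_k\,\gamma_1'\,(\gamma_2')^{k+1}$, so the length elements $e^\varphi|dz_2|$ agree on overlaps. If $\varphi\equiv-\infty$ in one box, then by (c) and connectedness $u_k\to-\infty$ locally uniformly in every box, which contradicts the normalization. Hence $\varphi$ is plurisubharmonic in every box.

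It remains to see that $\varphi$ does not depend on $z_1$. The form $\omega=e^{2\varphi}\,i\,dz_2\wedge d\bar z_2$ is globally defined, with locally bounded coefficients. Since $e^{2\varphi}$ is plurisubharmonic, the current
\[
i\partial\bar\partial\omega=\frac{\partial^2e^{2\varphi}}{\partial z_1\partial\bar z_1}\;i\,dz_1\wedge d\bar z_1\wedge i\,dz_2\wedge d\bar z_2
\]
is a positive measure. Its total mass is zero by Stokes' theorem, so it vanishes. By Fubini's theorem, the subharmonic function $H=e^{2\varphi(\cdot,z_2)}$ is harmonic for almost every $z_2$. Such an $H$ is either zero or everywhere positive, and in the latter case
\[
0\leq\Delta\log H=-|\nabla H|^2/H^2 .
\]
So $H$ is constant. Any two slices $\varphi(z_1,\cdot)$ and $\varphi(z_1',\cdot)$ therefore agree almost everywhere. Each is subharmonic or identically $-\infty$, so they agree everywhere.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:four}]
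Let $\varphi$ be a transverse weight, and put $\Lambda(\beta)=\int_\beta e^\varphi|dz_2|$ for a horizontal path $\beta$. Going from cell to cell, we see that $\Lambda$ has the same value on the two horizontal sides of any rectangle. Since $\varphi$ is locally bounded above, $\Lambda(\beta)\leq C\operatorname{length}\beta$ for a constant $C$. It thus suffices, given $\delta>0$, to find a positive lower bound for $\Lambda$ on horizontal paths of diameter at least $\delta$.

Choose finitely many boxes of diameter less than $\delta$, each with second factor $\{|z_2|<3\}$ on which $\varphi$ is subharmonic plus continuous, such that their subsets $\{|z_2|<1\}$ cover $M$. In each of them, (d) gives a constant $B$ and a measure $\mu$ such that, for $r=|z_2|\leq2$,
\[
\varphi(z_2)\geq-B+\int\log|z_2-\zeta|\,d\mu(\zeta)\geq-B+\int\log\big|r-|\zeta|\big|\,d\mu(\zeta)=:\psi(r).
\]
By Fubini's theorem $\psi$ is integrable on $[1,2]$, hence finite almost everywhere. A horizontal path $\beta$ of diameter at least $\delta$ starts in one of the sets $\{|z_2|<1\}$ and must leave the corresponding box. On the way it crosses the annulus $1\leq|z_2|\leq2$, so
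\[
\Lambda(\beta)\geq\int_1^2e^{\psi(r)}\,dr>0 .
\]
The least of these finitely many integrals is the required bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\dim M\geq4$, then either one of the ranks is at least three or both are two. By Proposition~\ref{prop:high} or Proposition~\ref{prop:four}, we can number the foliations so that $\F_1$ is equicontinuous. Proposition~\ref{prop:split} then gives the global product splitting. If $\dim M=3$, one of the two foliations would be analytic of codimension one, which Theorem~\ref{thm:Haefliger} excludes.
\end{proof}

\end{document}
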